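\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\let\phi\varphi
\let\epsilon\varepsilon
\let\emptyset\varnothing

\newcommand{\mcal}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\mb}{\boldsymbol}
\newcommand{\ssn}{\mathfrak{s\kern-.1em z}}
\newcommand{\sch}{\mathfrak{sch}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\LF}{\mathbb L_{\mathcal F}}

\title[Subseries Numbers for Divergence and Oscillation]{The Subseries Numbers for Divergence and Oscillation Are Equal}
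\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conditionally convergent series of real numbers has subseries that diverge, and even subseries that diverge by oscillation. The subseries numbers $\ssn_{i,o}$ and $\ssn_o$ of Brendle, Brian and Hamkins count how many index sets are needed to find, for every such series, a subseries of the first or of the second kind. Whether the two can differ has been open since they were introduced. We prove in $\mathsf{ZFC}$ that they are equal. Their common value is the least number of functionals needed in Schur's theorem that a bounded, weakly null sequence in $\ell^1$ tends to zero in norm.

The analogous rearrangement number is now known to equal $\non(\mcal M)$. We show that the subseries number has no such description. There are two models that agree on all of Cicho\'n's diagram, on the splitting number and on two further lower bounds that we establish, but disagree on the subseries number. In one of them it is smaller than $\add(\mcal M)$.
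\end{abstract}

\maketitle

\section{Introduction}

A convergent series $\sum_{i\in\omega}a_i$ of real numbers is conditionally convergent exactly when it has a divergent subseries $\sum_{i\in X}a_i$. Brendle, Brian and Hamkins \cite{BBH} defined the \emph{subseries number} as the least size of a family of index sets that contains such an $X$ for every conditionally convergent series. There are two natural variants, in which the subseries has to tend to infinity or has to diverge by oscillation. Following van der Vlugt \cite{vdV}, we write $\ssn_{i,o}$ for the subseries number itself and $\ssn_i$ and $\ssn_o$ for these variants. It is shown in \cite{BBH} that
\[
\max\{\fr s,\cov(\mcal N)\}\leq\ssn_{i,o}\leq\ssn_o\leq\non(\mcal M)
\quad\text{and}\quad
\ssn_o\leq\max\{\fr b,\ssn_{i,o}\}.
\]
Whether $\ssn_{i,o}=\ssn_o$ was left open there, with the remark that this equality does not seem to hold. The problem is raised again in \cite[\S~7]{vdV}, where the last inequality is recast as a Tukey connection.

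The subseries numbers were modelled on the \emph{rearrangement number} $\fr{rr}$ of Blass, Brendle, Brian, Hamkins, Hardy and Larson \cite{Rearrangement}, which counts permutations instead of subsets. Recently Rodrigues \cite{Rod} proved that $\fr{rr}=\non(\mcal M)$, and deduced that $\max\{\fr b,\ssn_{i,o}\}=\non(\mcal M)$. This determines both $\ssn_{i,o}$ and $\ssn_o$ whenever $\fr b\leq\ssn_{i,o}$. The remaining case does occur, since $\ssn_o<\fr b$ in the Laver model \cite[\S~9]{BBH}, and the known method does not reach it. That method makes a divergent subseries oscillate by exchanging its index set with the complement on long intervals, and it takes an unbounded family to find intervals that are long enough.

In this article we settle the problem. Schur's theorem \cite{Schur} says that a bounded sequence in $\ell^1$ that tends to $0$ against every element of $\ell^\infty$ tends to $0$ in norm. Let $\sch$ be the least size of a subset of $\ell^\infty$ that can replace $\ell^\infty$ in this statement. Our main result, Theorem~\ref{thm:main}, is that $\mathsf{ZFC}$ proves
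\[
\ssn_{i,o}=\ssn_o=\sch.
\]
The key step is an amplification theorem for Boolean algebras of sets. If the algebra has some positive correlation with every sequence of disjointly supported unit vectors, then it reproduces the signs of every such sequence with arbitrarily small error, infinitely often.

It is natural to ask next whether this cardinal is a classical one, as $\fr{rr}$ turned out to be. The description by Schur's theorem gives two new lower bounds, the matrix chaos number $\chi$ and the covering number $\cov^*(\ED)$. Our second result, Theorem~\ref{thm:models}, is that the constellation
\[
\aleph_1=\cov(\mcal N)=\fr s=\chi=\cov^*(\ED)<\add(\mcal M)=\fr c=\aleph_2
\]
is consistent with $\ssn_{i,o}=\aleph_1$, and also with $\ssn_{i,o}=\aleph_2$. So the values of all these cardinals, together with the rest of Cicho\'n's diagram, do not determine the subseries number.

\subsection*{Outline of the Paper}

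Section~\ref{sec:prelim} fixes our notation. In Section~\ref{sec:schur} we prove the amplification theorem and deduce that $\ssn_o\leq\sch$. In Section~\ref{sec:equal} we show that $\sch\leq\ssn_{i,o}$, and we describe the subseries number as an approximate version of $\non(\mcal M)$. The two lower bounds are given in Section~\ref{sec:lower}.

Section~\ref{sec:models} contains the two models and is the only place where forcing is used. Finally, Section~\ref{sec:conclusion} summarises the results and lists some questions, among them the dual of the main theorem, which we leave open.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Blass} and \cite{BJ} for the cardinals $\fr b$, $\fr s$ and $\fr r$, for the cardinals of the meagre ideal $\mcal M$ and the null ideal $\mcal N$, and for basic facts about finite support iterations.

\subsection{Infinite Series}

For a sequence $\mb a=\seq{a_i}{i\in\omega}$ of real numbers and $X\subseteq\omega$, we write $\sum_X\mb a$ for the subseries $\sum_{i\in X}a_i$, summed in increasing order of the indices. A series \emph{diverges by oscillation} if its partial sums have no limit in $[-\infty,\infty]$.

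We call $\mcal X\subseteq\mcal P(\omega)$ a \emph{subseries family} if for every conditionally convergent $\sum\mb a$ there is $X\in\mcal X$ such that $\sum_X\mb a$ diverges. Then $\ssn_{i,o}$ is the least size of a subseries family, and $\ssn_o$ is the least size of a family for which $X$ can always be chosen so that $\sum_X\mb a$ diverges by oscillation. Both are uncountable, since $\fr s\leq\ssn_{i,o}\leq\ssn_o$. Nothing changes if one allows only rational terms and infinite coinfinite index sets, see \cite[\S~3]{vdV}.

\subsection{Tests}

Let $\|\cdot\|$ be the norm of the real space $\ell^1$, and let $\delta_n$ be its $n$-th unit vector. For $v\in\ell^1$ we define $v^+$, $v^-$ and $|v|$ coordinatewise, and for a set $X\subseteq\omega$ we put $v(X)=\sum_{i\in X}v(i)$. The largest possible value of $v(X)$ is $\|v^+\|$, and we call the shortfall
\[
e(v,X)=\|v^+\|-v(X)=v^+(\omega\setminus X)+v^-(X)
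\]
the \emph{error} of $X$ on $v$. The last expression shows that $0\leq e(v,X)\leq\|v\|$ and that $e(\cdot,X)$ is subadditive and positively homogeneous. It is additive on vectors with disjoint supports, on non-negative vectors, and on non-positive vectors.

Let $B$ be the closed unit ball of $\ell^1$. We always give $B$ the topology of coordinatewise convergence, in which it is compact and metrisable. A \emph{test} is a sequence $\mb v=\seq{v_k}{k\in\omega}$ that converges to $0$ in $B$. We say that $X$ \emph{passes} $\mb v$ if $\liminf_k e(v_k,X)=0$. A test is \emph{simple} if
\begin{itemize}
\item each $v_k$ has rational coordinates and finite support, and vanishes below $k$, and
\item the support of $v_k$ lies entirely below the support of $v_l$ whenever $k<l$.
\end{itemize}

\begin{fct}\label{fct:hump}
For every test $\mb v$ there are $k_0<k_1<\cdots$ and a simple test $\mb w$ such that $\|v_{k_j}-w_j\|\to0$. In particular, every set that passes $\mb w$ also passes $\mb v$.
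\end{fct}
\begin{proof}
Given $w_0,\dots,w_{j-1}$, take $n\geq j$ above their supports. Choose $k_j$ so large that the coordinates of $v_{k_j}$ below $n$ have total absolute value less than $2^{-j}$. To obtain $w_j$, discard these coordinates and a tail of norm less than $2^{-j}$, and round the remaining irrational coordinates towards $0$, with a total change of less than $2^{-j}$.
\end{proof}

\begin{fct}\label{fct:comeagre}
The sets that pass a given test form a comeagre subset of $\mcal P(\omega)$.
\end{fct}
\begin{proof}
For $\epsilon>0$ and $k_0\in\omega$, the set of $X$ with $e(v_k,X)<\epsilon$ for some $k\geq k_0$ is open. It is also dense: given $n$, for all large $k$ it contains every $X$ that agrees with $\set{i}{v_k(i)>0}$ from $n$ onwards.
\end{proof}

\section{Schur Families}\label{sec:schur}

We call $\mcal X\subseteq\mcal P(\omega)$ a \emph{Schur family} if every test $\mb v$ with $v_k(X)\to0$ for all $X\in\mcal X$ satisfies $\|v_k\|\to0$. If $\mcal X$ is not a Schur family, then by Fact~\ref{fct:hump} and normalising, this is witnessed by a simple test consisting of vectors of norm $1$.

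Let $\sch$ be the least size of a Schur family. We check in Corollary~\ref{crl:schur} that this agrees with the definition in the introduction. Note that $\sch$ is infinite. Indeed, if $\mcal X$ is finite, then there are $n_0<n_1<\cdots$ that all belong to the same members of $\mcal X$, and the vectors $\frac12(\delta_{n_{2k}}-\delta_{n_{2k+1}})$ show that $\mcal X$ is not a Schur family.

\begin{prp}\label{prp:upper}
If every test is passed by a member of $\mcal X$, then $\mcal X$ is a Schur family. In particular, $\sch\leq\non(\mcal M)$.
\end{prp}
\begin{proof}
Let $\mb v$ be a test with $\|v_k\|\not\to0$. After passing to a subsequence and possibly changing signs, we have $\|v_k^+\|\geq c>0$ for all $k$. Any $X$ that passes this test has $\limsup_kv_k(X)\geq c$. The second statement follows from Fact~\ref{fct:comeagre}.
\end{proof}

\subsection{From Weak to Strong Correlation}

The definition of a Schur family only asks that $v_k(X)$ does not tend to $0$. It gives no control over the size or the sign of $v_k(X)$. We show that closing under Boolean operations provides both. The idea of combining weak predictors into a strong one is known in learning theory as boosting \cite{Schapire}. In our setting there is no lower bound for the gain at each step, and each gain is only available along a subsequence. We use the parallelogram law to overcome this.

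\begin{thm}\label{thm:amplify}
Let $\mcal A$ be a Boolean subalgebra of $\mcal P(\omega)$ that is a Schur family. Then for every test $\mb v$ and every $\epsilon>0$ there is $X\in\mcal A$ such that $e(v_k,X)<\epsilon$ for infinitely many $k$.
\end{thm}
\begin{proof}
By Fact~\ref{fct:hump} we may assume that $\mb v$ is simple. Let $P$ be the set of $n$ such that $v_k(n)>0$ for some $k$, and let $g$ be the characteristic function of $P$. As the supports are disjoint, we have $e(v_k,X)=|v_k|(X\mathbin\triangle P)$. For $f,f':\omega\to\mathbb R$ define
\[
(f,f')_k=\sum_{n\in\omega}f(n)f'(n)|v_k(n)|\qquad\text{and}\qquad\|f\|_k=(f,f)_k^{1/2}.
\]
Let $F$ be the convex set of all $f:\omega\to[0,1]$ that have finite range and whose fibres belong to $\mcal A$. For infinite $E\subseteq\omega$ let
\[
d(E)=\inf_{f\in F}\ \liminf_{k\in E}\|g-f\|_k^2,
\]
and note that $d(E')\geq d(E)$ when $E'\subseteq E$.

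It suffices to show that $d(\omega)=0$. For then some $f\in F$ has $\|g-f\|_k^2<\epsilon/4$ for infinitely many $k$. The set $X=\set{n}{f(n)\geq\frac12}$ belongs to $\mcal A$, and $|g-f|\geq\frac12$ on $X\mathbin\triangle P$, so $e(v_k,X)\leq4\|g-f\|_k^2<\epsilon$ for these $k$.

Suppose therefore that $d(\omega)>0$. Recursively choose infinite sets $\omega=E_0\supseteq E_1\supseteq\cdots$ and functions $f_j\in F$ such that
\begin{equation}\label{eq:near}
\|g-f_j\|_k^2<d(E_j)+4^{-j}\qquad\text{for all }k\in E_{j+1}.
\end{equation}
For $i<j$ the parallelogram law gives
\[
\|f_i-f_j\|_k^2=2\|g-f_i\|_k^2+2\|g-f_j\|_k^2-4\bigl\|g-\tfrac12(f_i+f_j)\bigr\|_k^2.
\]
Since $\frac12(f_i+f_j)\in F$ and $d(E_i)\leq d(E_j)\leq d(E_{j+1})$, it follows that
\[
\limsup_{k\in E_{j+1}}\|f_i-f_j\|_k^2\leq2\cdot4^{-i}+2\cdot4^{-j}<4^{1-i}.
\]
Hence we can choose $k_0<k_1<\cdots$ with $k_j\in E_{j+1}$ such that
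\begin{equation}\label{eq:cauchy}
\|g-f_j\|_{k_j}^2\geq\tfrac12d(\omega)\qquad\text{and}\qquad\|f_i-f_j\|_{k_j}\leq2^{1-i}\text{ for all }i<j.
\end{equation}

Define $w_j(n)=(g(n)-f_j(n))\,|v_{k_j}(n)|$. Since $|g-f_j|\leq1$, the sequence $\mb w$ is a test and $\|w_j\|\geq\|g-f_j\|_{k_j}^2\geq\frac12d(\omega)$. As $\mcal A$ is a Schur family, there is $X\in\mcal A$ with $w_j(X)\not\to0$. So there are $\gamma>0$ and an infinite $J\subseteq\omega$ such that
\[
(g-f_j,h)_{k_j}\geq2\gamma\qquad\text{for all }j\in J,
\]
where $h$ is either the characteristic function of $X$ or its negative.

Fix $i$ with $2^{1-i}\leq\gamma$, and let $j\in J$ with $j>i$. We have $\|h\|_{k_j}\leq1$, so \eqref{eq:cauchy} and the Cauchy--Schwarz inequality give $(g-f_i,h)_{k_j}\geq\gamma$. Let $f\in F$ be the truncation of $f_i+\gamma h$ to $[0,1]$, which does not depend on $j$. Truncating can only bring a function closer to $g$, and $k_j\in E_{i+1}$, so by \eqref{eq:near}
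\[
\|g-f\|_{k_j}^2\leq\|g-f_i-\gamma h\|_{k_j}^2\leq\|g-f_i\|_{k_j}^2-\gamma^2<d(E_i)-3\cdot4^{-i}.
\]
This holds for infinitely many $k_j\in E_i$, contradicting the definition of $d(E_i)$.
\end{proof}

\subsection{Oscillating Subseries}

\begin{crl}\label{crl:osc}
Let $\mcal A$ be a subalgebra of $\mcal P(\omega)$ that is a Schur family. For every conditionally convergent $\sum\mb a$ there is $X\in\mcal A$ such that the partial sums of $\sum_X\mb a$ are unbounded both from above and from below. In particular, $\ssn_o\leq\sch$.
\end{crl}
\begin{proof}
Partition $\omega$ into successive intervals $I_k$ such that $s_k=\sum_{i\in I_k}|a_i|$ satisfies $s_k\geq(k+1)(1+\sum_{j<k}s_j)$. Let $u_k$ agree with $\mb a/s_k$ on $I_k$ and vanish elsewhere. Then $\|u_k\|=1$, and $u_k(\omega)\to0$ because $\sum\mb a$ converges. Thus both $\|u_k^+\|$ and $\|u_k^-\|$ tend to $\frac12$.

Apply Theorem~\ref{thm:amplify} to $v_k=\frac12(u_{2k}-u_{2k+1})$ with $\epsilon=\frac1{10}$. We obtain $X\in\mcal A$ such that $e(u_{2k},X)+e(-u_{2k+1},X)<\frac15$ for infinitely many $k$. If such a $k$ is large, then $u_{2k}(X)>\frac14$ and $u_{2k+1}(X)<-\frac14$. The partial sum of $\sum_X\mb a$ at the end of $I_{2k}$ is then at least $(\frac14-\frac1{2k+1})s_{2k}$, and the one at the end of $I_{2k+1}$ is at most $-(\frac14-\frac1{2k+2})s_{2k+1}$.

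Finally, a Schur family generates an algebra of the same size.
\end{proof}

\section{Divergence and Oscillation}\label{sec:equal}

It remains to show that $\sch\leq\ssn_{i,o}$. A subseries family need not be a Schur family, even if it is an algebra. For example, the sets of density $0$ or $1$ form a subseries family by a theorem of Auerbach \cite{Auerbach}, but the vectors $\frac1{k+1}\sum_{i\leq k}(-1)^i\delta_i$ tend to $0$ on all of them. What a subseries family does provide is the following.

\begin{lmm}\label{lmm:series}
Let $\mcal X$ be a subseries family with $\omega\in\mcal X$, and let $\mb v$ be a simple test consisting of vectors of norm $1$. Then there is $X\in\mcal X$ such that $|v_k(X)|>\frac1{k+1}$ for infinitely many $k$.
\end{lmm}
\begin{proof}
Suppose not, and let $\mb a=\sum_kv_k/(k+1)$, defined coordinatewise. Then $\sum_i|a_i|=\infty$. For $X\in\mcal X$ the series $\sum_kv_k(X)/(k+1)$ converges absolutely. If $k$ is least such that the support of $v_k$ is not contained in $[0,n)$, then $\sum_{i\in X,\,i<n}a_i$ differs from $\sum_{j<k}v_j(X)/(j+1)$ by at most $\frac1{k+1}$. Hence $\sum_X\mb a$ converges for every $X\in\mcal X$. Taking $X=\omega$ shows that $\sum\mb a$ is conditionally convergent, so $\mcal X$ is not a subseries family.
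\end{proof}

\subsection{Below the Bounding Number}

\begin{prp}\label{prp:small}
If $\mcal X$ is a subseries family with $\omega\in\mcal X$ and $|\mcal X|<\fr b$, then $\mcal X$ is a Schur family.
\end{prp}
\begin{proof}
Otherwise there is a simple test $\mb v$ of vectors of norm $1$ with $v_k(X)\to0$ for all $X\in\mcal X$. Choose $f_X\in{}^\omega\omega$ such that $|v_k(X)|\leq\frac1{j+1}$ whenever $k\geq f_X(j)$. Let $f$ be strictly increasing and eventually above each $f_X$. The test $\seq{v_{f(j)}}{j\in\omega}$ contradicts Lemma~\ref{lmm:series}.
\end{proof}

\subsection{Above the Bounding Number}

The other case is covered by Rodrigues' result \cite[\S~5]{Rod}. For completeness we give a direct proof, which is his argument adapted from permutations to sets.

Given $h\in{}^\omega\omega$, partition $\omega$ into successive intervals $I_k$ of length $2^{h(k)}$, and identify $I_k$ with $\{-1,1\}^{h(k)}$. For $l<h(k)$ let $r^h_{k,l}$ be the vector with value $2^{-h(k)}x(l)$ at $x\in I_k$ and value $0$ outside $I_k$. It has norm $1$. The coordinate functions are orthonormal for the uniform probability measure on $I_k$, so Bessel's inequality gives
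\begin{equation}\label{eq:bessel}
\sum_{l<h(k)}r^h_{k,l}(X)^2\leq1\qquad\text{for all }X\subseteq\omega.
\end{equation}

We also use a theorem of Bartoszy\'nski \cite[Lemma 2.4.8]{BJ}. It says that, given fewer than $\non(\mcal M)$ functions $S:\omega\to[\omega]^{<\omega}$ with $|S(k)|\leq(k+1)^2$, there is a single $g\in{}^\omega\omega$ such that for each of them $g(k)\notin S(k)$ for almost all $k$.

\begin{prp}[Rodrigues]\label{prp:large}
$\non(\mcal M)\leq\max\{\fr b,\ssn_{i,o}\}$.
\end{prp}
\begin{proof}
Let $H\subseteq{}^\omega\omega$ be unbounded and let $\mcal X$ be a subseries family with $\omega\in\mcal X$. For $h\in H$ and $X\in\mcal X$ put
\[
S_{h,X}(k)=\bigl\{l<h(k)\bigm||r^h_{k,l}(X)|>\tfrac1{k+1}\bigr\}.
\]
By \eqref{eq:bessel} this set has at most $(k+1)^2$ elements. Given $g\in{}^\omega\omega$, take $h\in H$ such that $g(k)<h(k)$ for infinitely many $k$, say for $k_0<k_1<\cdots$. Apply Lemma~\ref{lmm:series} to $v_j=r^h_{k_j,g(k_j)}$. Since $j\leq k_j$, we obtain $X\in\mcal X$ with $g(k)\in S_{h,X}(k)$ for infinitely many $k$. Hence $\non(\mcal M)\leq|H|\cdot|\mcal X|$.
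\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
$\ssn_{i,o}=\ssn_o=\sch$.
\end{thm}
\begin{proof}
We have $\ssn_{i,o}\leq\ssn_o\leq\sch$ by Corollary~\ref{crl:osc}. If $\ssn_{i,o}<\fr b$, then $\sch\leq\ssn_{i,o}$ by Proposition~\ref{prp:small}. Otherwise $\sch\leq\non(\mcal M)\leq\ssn_{i,o}$ by Propositions~\ref{prp:upper} and~\ref{prp:large}.
\end{proof}

From now on we write $\ssn$ for this cardinal. As $\ssn_{i,o}\leq\ssn_i$ is trivial, we also obtain $\ssn_o\leq\ssn_i$.

\begin{crl}\label{crl:schur}
$\ssn$ is the least size of a set $F\subseteq\ell^\infty$ such that every bounded sequence $\mb v$ in $\ell^1$ with $\sum_if(i)v_k(i)\to0$ for all $f\in F$ tends to $0$ in norm.
\end{crl}
\begin{proof}
The characteristic functions of the singletons and of the members of a Schur family form such a set. Conversely, given $F$, consider the sets $\set{i}{f(i)>q}$ for $f\in F$ and $q\in\mathbb Q$. Every $f\in F$ is a uniform limit of linear combinations of their characteristic functions, so they form a Schur family. As $\ssn$ is uncountable, $\ssn\leq|F|$.
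\end{proof}

\begin{crl}\label{crl:guess}
Let $0<\epsilon<\frac12$. Then $\ssn$ is the least size of a family $\mcal X\subseteq\mcal P(\omega)$ with the following property: for every $Y\subseteq\omega$ and every sequence of probability measures $\mu_k$ on $\omega$ with pairwise disjoint finite supports, there is $X\in\mcal X$ such that $\mu_k(X\mathbin\triangle Y)\leq\epsilon$ for infinitely many $k$.
\end{crl}
\begin{proof}
Let $v_k$ agree with $\mu_k$ on $Y$ and with $-\mu_k$ elsewhere. Then $e(v_k,X)=\mu_k(X\mathbin\triangle Y)$, so by Theorem~\ref{thm:amplify} the algebra generated by a Schur family has the property. Conversely, every simple test of vectors of norm $1$ arises in this way, and
\[
2v_k(X)-v_k(\omega)=1-2e(v_k,X).
\]
So if $\mcal X$ has the property, then $\mcal X\cup\{\omega\}$ is a Schur family.
\end{proof}

For $\epsilon=0$ the families with this property are exactly the non-meagre sets, by \cite[Theorem 5.2]{Blass}. Thus $\non(\mcal M)$ is the price of guessing infinitely many blocks exactly, and $\ssn$ is the price of guessing them with any fixed accuracy strictly between one half and one.

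\section{Two Lower Bounds}\label{sec:lower}

A \emph{Toeplitz matrix} is a norm bounded sequence $\seq{a_k}{k\in\omega}$ in $\ell^1$ that tends to $0$ coordinatewise and has $a_k(\omega)\to1$. It \emph{sums} $X\subseteq\omega$ if $a_k(X)$ converges. The \emph{matrix chaos number} $\chi$, which goes back to Vojt\'a\v s, is the least size of a family of sets that are not all summed by one Toeplitz matrix. We have $\fr s\leq\chi$, since the matrix $\seq{\delta_n}{n\in Y}$ sums every set that does not split $Y$. Mildenberger and Shelah \cite{MS} showed that $\fr s<\chi$ is consistent.

Let $\Delta=\set{(k,l)\in\omega\times\omega}{l\leq k}$, and let $\ED$ be the ideal of subsets of $\Delta$ whose vertical sections are of bounded size. Then $\cov^*(\ED)$ is the least size of a subfamily of $\ED$ such that every infinite subset of $\Delta$ has infinite intersection with one of its members. We have $\cov(\mcal N)\leq\cov^*(\ED)$, because a random choice of one point from each column $2^n$ almost surely has finite intersection with any given member of $\ED$. Hru\v s\'ak, Meza-Alc\'antara and Minami \cite{HMM} proved that $\max\{\fr b,\cov^*(\ED)\}=\non(\mcal M)$, which makes this cardinal a natural candidate for the value of $\ssn$.

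\begin{thm}\label{thm:lower}
$\max\{\chi,\cov^*(\ED)\}\leq\ssn$.
\end{thm}
\begin{proof}
Let $\mcal X$ be a Schur family, and suppose that a Toeplitz matrix sums all of its members. For fixed $k$ we have $\liminf_l\|a_k-a_l\|\geq\liminf_l\|a_l\|\geq1$, since $a_l\to0$ coordinatewise. So there are $k_0<k_1<\cdots$ with $\|a_{k_j}-a_{k_{j+1}}\|\geq\frac12$. Multiplied by a small constant, these differences form a test that tends to $0$ on every $X\in\mcal X$, but not in norm. This contradiction shows that $\chi\leq\ssn$.

Next let $h(k)=k+1$. By \eqref{eq:bessel}, for $X\in\mcal X$ and $j\geq1$ the set
\[
A_{X,j}=\bigl\{(k,l)\in\Delta\bigm||r^h_{k,l}(X)|>1/j\bigr\}
\]
belongs to $\ED$. If an infinite $Y\subseteq\Delta$ had finite intersection with every $A_{X,j}$, then the vectors $r^h_{k,l}$ with $(k,l)\in Y$ would form a test of vectors of norm $1$ that tends to $0$ on every $X\in\mcal X$. Hence $\cov^*(\ED)\leq\ssn$.
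\end{proof}

\section{Two Models}\label{sec:models}

Both models are finite support iterations of Laver forcing with a filter. We first develop one preservation criterion that serves for both.

\subsection{Passing Sequences}

In this section $K$ always denotes one of the following four compact sets:
\[
B,\qquad B^+=\set{v\in B}{v\geq0},\qquad B^-=-B^+,\qquad D=\{0\}\cup\set{\delta_n}{n\in\omega}.
\]
A \emph{$K$-test} is a test with all terms in $K$. The construction in Fact~\ref{fct:hump} turns $K$-tests into simple $K$-tests. A sequence $\vec X=\seq{X_\alpha}{\alpha<\omega_1}$ of subsets of $\omega$ is \emph{$K$-passing} if every $K$-test is passed by $X_\alpha$ for club many $\alpha$. We identify $\Delta$ with $\omega$, so that $\ED$ is an ideal on $\omega$.

\begin{lmm}\label{lmm:passing}
\leavevmode
\begin{enumerate}
\item If there is a $B$-passing sequence, then $\ssn=\aleph_1$.
\item If some sequence is both $B^+$-passing and $B^-$-passing, then $\chi=\aleph_1$.
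\item If there is a $D$-passing sequence of members of $\ED$, then $\cov^*(\ED)=\aleph_1$.
\item Under $\mathsf{CH}$, there are a $B$-passing sequence and a $D$-passing sequence of members of $\ED$.
\end{enumerate}
\end{lmm}
\begin{proof}
Item (1) follows from Proposition~\ref{prp:upper} and Theorem~\ref{thm:main}. For (2), take a Toeplitz matrix with $\|a_k\|\leq C$. If $X$ passes both $\seq{|a_k|/C}{k\in\omega}$ and $\seq{-|a_k|/C}{k\in\omega}$, then $a_k(X)$ accumulates at both $1$ and $0$. For (3), note that $X$ passes $\seq{\delta_n}{n\in Y}$ exactly when $X\cap Y$ is infinite.

For (4), enumerate all tests in order type $\omega_1$, and use Fact~\ref{fct:comeagre} to choose $X_\alpha$ passing the first $\alpha$ of them. Similarly, enumerate the infinite subsets of $\Delta$, and let the $\alpha$-th set of the second sequence be the graph of a function that meets each of the first $\alpha$ of them in an infinite set.
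\end{proof}

The argument for limit stages is the usual one.

\begin{lmm}\label{lmm:limit}
Let $\seq{\mathbb P_\xi}{\xi\leq\lambda}$ be a finite support iteration of ccc forcing notions, with $\lambda$ a limit ordinal. If every $\mathbb P_\xi$ with $\xi<\lambda$ forces that $\vec X$ is $K$-passing, then so does $\mathbb P_\lambda$.
\end{lmm}
\begin{proof}
If $\lambda$ has uncountable cofinality, then every test appears at an earlier stage. So let $\seq{\lambda_n}{n\in\omega}$ be cofinal in $\lambda$, and let $\dot{\mb v}$ be a name for a simple $K$-test. In the $\mathbb P_{\lambda_n}$-extension, choose for each $k$ a vector $v^n_k$ such that some condition of the quotient forces $\dot v_k=v^n_k$. Since $v^n_k\in K$ vanishes below $k$, the sequence $\mb v^n$ is a $K$-test. By the ccc there is a club $C$ in the ground model such that, for all $\alpha\in C$ and all $n$, it is forced that $X_\alpha$ passes $\mb v^n$.

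Suppose that $\alpha\in C$ and that $p$ forces $e(\dot v_k,X_\alpha)\geq\epsilon>0$ for all $k\geq k_0$. Take $n$ with $p\in\mathbb P_{\lambda_n}$, and pass to a $\mathbb P_{\lambda_n}$-extension whose generic filter contains $p$. There we find $k\geq k_0$ with $e(v^n_k,X_\alpha)<\epsilon$, and a condition of the quotient forcing $\dot v_k=v^n_k$. This is a contradiction.
\end{proof}

\subsection{Laver Forcing with a Filter}

Let $W$ be a countably infinite set and let $\mcal F$ be a proper filter on $W$ containing the cofinite sets. A subset of $W$ is \emph{positive} if it meets every member of $\mcal F$. The forcing $\LF$ consists of the trees $T\subseteq{}^{<\omega}W$ with a stem $s$ such that $\set{w}{t^\frown w\in T}\in\mcal F$ for all $t\in T$ extending $s$, ordered by inclusion. Conditions with the same stem are compatible, so $\LF$ is ccc. It adds a dominating real, and each member of $\mcal F$ contains almost all terms of the generic sequence.

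We say that $\mcal F$ \emph{respects $\vec X$ on $K$} if for every positive $Z$ and every $\phi:Z\to K$ there is a point $L$ in the closure of the range of $\phi$ such that, for club many $\alpha$ and all $\epsilon>0$, the set
\begin{equation}\label{eq:respect}
\set{w\in Z}{e(\phi(w),X_\alpha)<e(L,X_\alpha)+\epsilon}
\end{equation}
is positive. The next proof is a rank argument in the style of Baumgartner and Dordal \cite{BD}. Brendle and Hru\v s\'ak \cite{BH} used such an argument to decide when $\LF$ preserves $\omega$-hitting families, which is close to our case $K=D$.

\begin{lmm}\label{lmm:step}
If $\vec X$ is $K$-passing and $\mcal F$ respects $\vec X$ on $K$, then $\LF$ forces that $\vec X$ is $K$-passing.
\end{lmm}
\begin{proof}
Let $\dot{\mb v}$ be a name for a simple $K$-test, and fix $k$. Give $s\in{}^{<\omega}W$ rank $0$ if some condition with stem $s$ decides $\dot v_k$. Otherwise the rank of $s$ is the least ordinal $\rho>0$ such that
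\[
Z_{k,s}=\set{w}{s^\frown w\text{ has rank less than }\rho}
\]
is positive. Every $s$ has a rank. If not, there is a condition with stem $s$ in which no node extending $s$ has a rank, and the stem of an extension deciding $\dot v_k$ gives a contradiction.

We define $v_{k,s}\in K$ by recursion on the rank. For rank $0$, it is the value of $\dot v_k$ decided by a condition with stem $s$. For positive rank, it is a point $L$ as above for the function $w\mapsto v_{k,s^\frown w}$ on $Z_{k,s}$. By induction $v_{k,s}$ vanishes below $k$. Therefore $\seq{v_{k,s}}{k\in\omega}$ is a $K$-test for every $s$.

Only countably many tests and functions have been used. So there is a club of $\alpha$ such that $X_\alpha$ passes all of these tests and all of the corresponding sets \eqref{eq:respect} are positive. Fix such an $\alpha$.

We claim that, for all $k$ and $\epsilon>0$, every condition $T$ with stem $s$ has an extension forcing
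\[
e(\dot v_k,X_\alpha)<e(v_{k,s},X_\alpha)+\epsilon.
\]
If $s$ has rank $0$, this holds because conditions with the same stem are compatible. Otherwise, positivity gives $w\in Z_{k,s}$ with $s^\frown w\in T$ and $e(v_{k,s^\frown w},X_\alpha)<e(v_{k,s},X_\alpha)+\epsilon/2$. We then apply the inductive hypothesis, with $\epsilon/2$, to the restriction of $T$ to $s^\frown w$.

Finally, given $T$ with stem $s$, there are arbitrarily large $k$ with $e(v_{k,s},X_\alpha)<\epsilon$. For each of them some extension of $T$ forces $e(\dot v_k,X_\alpha)<2\epsilon$. By density, $X_\alpha$ is forced to pass $\dot{\mb v}$.
\end{proof}

For the cofinite filter, $\LF$ is the tree version of Hechler forcing. It will give the first model.

\begin{lmm}\label{lmm:cofinite}
The cofinite filter respects every $B$-passing sequence on $B$.
\end{lmm}
\begin{proof}
Given an infinite $Z$ and $\phi:Z\to B$, choose distinct $w_j\in Z$ such that $\phi(w_j)$ converges to some $L\in B$. The vectors $\frac12(\phi(w_j)-L)$ form a test, and
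\[
e(\phi(w_j),X_\alpha)\leq e(L,X_\alpha)+e(\phi(w_j)-L,X_\alpha).
\]
So the set \eqref{eq:respect} is infinite whenever $X_\alpha$ passes this test.
\end{proof}

\subsection{A Filter that Destroys Schur Families}

For the second model we use long alternating averages of points chosen from an ultrafilter. We allow a vanishing proportion of the points to be chosen freely. These exceptions do not affect the averages, but they leave enough room to preserve $D$-passing sequences.

Let $W$ be the set of non-empty, strictly increasing finite sequences of natural numbers, and let $\vec{\mcal U}=\seq{\mcal U_m}{m\geq1}$ be a sequence of non-principal ultrafilters on $\omega$. An \emph{$m$-tree} is a non-empty tree $S$ of strictly increasing sequences of length at most $m$, in which every node $t$ of length less than $m$ is either
\begin{itemize}
\item \emph{wide}, meaning that $\set{n}{t^\frown n\in S}\in\mcal U_m$, or
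\item \emph{narrow}, meaning that $t$ has exactly one immediate successor.
\end{itemize}
Its \emph{leaves} are the nodes of length $m$, and its \emph{cost} is the largest number of narrow nodes on a branch. For $Z\subseteq W$, let $c_m(Z)$ be the least cost of an $m$-tree with all leaves in $Z$, or $\infty$ if there is no such tree.

We have $c_m(Z_0\cup Z_1)=\min\{c_m(Z_0),c_m(Z_1)\}$. To see this, take an $m$-tree with leaves in $Z_0\cup Z_1$ and colour each leaf with an $i$ such that it lies in $Z_i$. Working towards the root, give a narrow node the colour of its successor, and a wide node the colour of $\mcal U_m$-many of its successors. The nodes all of whose initial segments have the colour of the root form an $m$-tree of no greater cost.

It follows that the sets $Z$ with $\liminf_mc_m(Z)/m>0$ form an ideal. This ideal is proper, since $c_m(W)=0$, and it contains every set of sequences of bounded length. Let $\mcal F(\vec{\mcal U})$ be the dual filter. Thus $Z$ is positive exactly when $\liminf_mc_m(Z)/m=0$.

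\begin{lmm}\label{lmm:destroy}
For $\mcal F=\mcal F(\vec{\mcal U})$, the forcing $\LF$ adds a test of vectors of norm $1$ that tends to $0$ on every subset of $\omega$ from the ground model.
\end{lmm}
\begin{proof}
For $t\in W$ of length $m$ let
\[
u_t=\frac1m\sum_{i<m}(-1)^i\delta_{t(i)}.
\]
If $\seq{t_k}{k\in\omega}$ is the generic sequence, then the lengths of the $t_k$ tend to infinity. So $\seq{u_{t_k}}{k\in\omega}$ is a test of vectors of norm $1$. It suffices to show that $Z=\set{t}{|u_t(X)|\geq\epsilon}$ is not positive, for every $X\subseteq\omega$ and $\epsilon>0$.

Let $Y$ be whichever of $X$ and $\omega\setminus X$ lies in $\mcal U_m$. An $m$-tree of cost $c$ has a leaf $t$ with $t(i)\in Y$ for all but at most $c$ indices $i$, and then $|u_t(X)|\leq(c+1)/m$. Hence $c_m(Z)\geq\epsilon m-1$ for all $m$.
\end{proof}

The next two proofs use the same choice of the point $L$. Given a positive $Z$ and $\phi:Z\to K$, choose an infinite set $E$ and, for $m\in E$, an $m$-tree $S_m$ with leaves in $Z$, such that the cost of $S_m$ is $o(m)$. Define $\phi_m:S_m\to K$ to agree with $\phi$ on the leaves, to take the value of the successor at a narrow node, and to take the $\mcal U_m$-limit of the values of the successors at a wide node. By compactness we can shrink $E$ so that $\seq{\phi_m(\emptyset)}{m\in E}$ converges to some $L\in K$. This point lies in the closure of the range of $\phi$.

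\begin{lmm}\label{lmm:dirac}
For every $\vec{\mcal U}$, the filter $\mcal F(\vec{\mcal U})$ respects every $D$-passing sequence on $D$.
\end{lmm}
\begin{proof}
Call a wide node $t\in S_m$ \emph{unstable} if $\phi_m(t^\frown n)\neq\phi_m(t)$ for $\mcal U_m$-many $n$. Every $\delta_j$ is isolated in $D$. So if $t$ is unstable, then $\phi_m(t)=0$ and the set
\[
Y_{m,t}=\set{j}{\phi_m(t^\frown n)=\delta_j\text{ for some }n}
\]
is infinite. For club many $\alpha$, the set $X_\alpha$ meets every $Y_{m,t}$, and moreover $e(\phi_m(\emptyset),X_\alpha)\leq e(L,X_\alpha)$ for infinitely many $m\in E$. For the latter, note that if $L\neq0$, then $\phi_m(\emptyset)=L$ for almost all $m\in E$. If $L=0$, then the $\phi_m(\emptyset)$ form a $D$-test, and errors on $D$ take only the values $0$ and $1$.

For such $\alpha$ and $m$, prune $S_m$ as follows. At an unstable node, keep a single successor whose value is $\delta_j$ for some $j\in X_\alpha$. At any other wide node, keep the successors that have the same value as the node. Along a branch of the resulting $m$-tree, the value changes at most once, from $0$ to some $\delta_j$, and the error of $X_\alpha$ does not change. The cost has therefore increased by at most $1$, and every leaf belongs to the set \eqref{eq:respect}. So this set is positive.
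\end{proof}

To keep $\chi$ small we have to choose the ultrafilters with care. We build them along a chain of models, much as in the work of Blass and Shelah \cite{BS}.

\begin{lmm}\label{lmm:signs}
Assume $\mathsf{CH}$, and let $\vec X$ be both $B^+$-passing and $B^-$-passing. Then there is $\vec{\mcal U}$ such that $\mcal F(\vec{\mcal U})$ respects $\vec X$ on both $B^+$ and $B^-$.
\end{lmm}
\begin{proof}
Let $\seq{N_\alpha}{\alpha<\omega_1}$ be a continuous chain of countable elementary submodels of $H(\aleph_2)$ with $\vec X\in N_0$ and $N_\alpha\in N_{\alpha+1}$. By $\mathsf{CH}$, its union contains every hereditarily countable set. Put $Y_\alpha=X_{N_\alpha\cap\omega_1}$. Then $Y_\alpha\in N_{\alpha+1}$, and $Y_\alpha$ passes every $B^+$-test and every $B^-$-test in $N_\alpha$, because $N_\alpha\cap\omega_1$ lies in every club that belongs to $N_\alpha$. Choose $\sigma_\alpha:\omega\to\{+,-\}$ taking both values infinitely often on every infinite subset of $\omega$ in $N_{\alpha+1}$.

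For each $m$ we construct an increasing chain of non-principal ultrafilters $\mcal U_m^\alpha$ on the algebras $\mcal P(\omega)\cap N_\alpha$. The first is arbitrary, and we take unions at limits. At successor steps we require:
\begin{itemize}
\item[$(*)$] if $\seq{z_n}{n\in\omega}\in N_\alpha$ is a sequence in $B^{\sigma_\alpha(m)}$ that converges to $0$ along $\mcal U_m^\alpha$, then $\set{n}{e(z_n,Y_\alpha)<\epsilon}\in\mcal U_m^{\alpha+1}$ for all rational $\epsilon>0$.
\end{itemize}
These sets belong to $N_{\alpha+1}$, so we only have to check that finitely many of them have infinite intersection inside any $A\in\mcal U_m^\alpha$. Let $\mb z^1,\dots,\mb z^r$ be sequences as in $(*)$, and let $\mb z$ be their average. Then $0$ is a cluster point of $\seq{z_n}{n\in A}$, so by elementarity this sequence has a subsequence in $N_\alpha$ that is a test. As $Y_\alpha$ passes this test, $e(z_n,Y_\alpha)<\epsilon/r$ for infinitely many $n\in A$. All the vectors have the same sign, so $e(z^i_n,Y_\alpha)\leq r\cdot e(z_n,Y_\alpha)<\epsilon$ for these $n$ and all $i$. This completes the construction, and we let $\mcal U_m=\bigcup_\alpha\mcal U_m^\alpha$.

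We show that $\mcal F(\vec{\mcal U})$ respects $\vec X$ on $B^+$. The proof for $B^-$ is the same, with $-v^-$ in place of $v^+$ and with the other value of $\sigma_\alpha$. For $v,v'\in B^+$ we have $(v'-v)^+\in B^+$ and
\begin{equation}\label{eq:positive}
e(v',X)\leq e(v,X)+e((v'-v)^+,X).
\end{equation}
Given $Z$ and $\phi$, let $E$, $S_m$, $\phi_m$ and $L$ be as above. For club many $\alpha$, both $L$ and $\seq{(S_m,\phi_m)}{m\in E}$ belong to $N_\alpha$, and $Y_\alpha=X_\alpha$. Fix such an $\alpha$ and a rational $\epsilon>0$.

The vectors $(\phi_m(\emptyset)-L)^+$ for $m\in E$ form a $B^+$-test in $N_\alpha$. By \eqref{eq:positive}, the set
\[
E'=\set{m\in E}{e(\phi_m(\emptyset),X_\alpha)<e(L,X_\alpha)+\epsilon/2}
\]
is infinite. Since $E'\in N_{\alpha+1}$, infinitely many $m\in E'$ have $\sigma_\alpha(m)=+$. Take such an $m$ and a wide node $t\in S_m$. Let $z_n=(\phi_m(t^\frown n)-\phi_m(t))^+$ if $t^\frown n\in S_m$, and $z_n=0$ otherwise. This sequence lies in $N_\alpha$ and converges to $0$ along $\mcal U_m$, hence along $\mcal U_m^\alpha$. By $(*)$ and \eqref{eq:positive},
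\[
e(\phi_m(t^\frown n),X_\alpha)<e(\phi_m(t),X_\alpha)+\frac\epsilon{2m}
\]
for $\mcal U_m$-many $n$. Keeping only these successors at each wide node, we get an $m$-tree of no greater cost whose leaves all belong to the set \eqref{eq:respect}. So this set is positive.
\end{proof}

\subsection{The Iterations}

\begin{thm}\label{thm:models}
Assume $\mathsf{CH}$. There are two ccc forcing extensions that both satisfy
\[
\aleph_1=\cov(\mcal N)=\fr s=\chi=\cov^*(\ED)<\add(\mcal M)=\fr c=\aleph_2,
\]
such that $\ssn=\aleph_1$ in the first and $\ssn=\aleph_2$ in the second.
\end{thm}
\begin{proof}
By Lemma~\ref{lmm:passing}, fix a $B$-passing sequence $\vec X$ and a $D$-passing sequence $\vec H$ of members of $\ED$. Both extensions are finite support iterations of length $\omega_2$ of forcing notions $\LF$. Thus $\mathsf{CH}$ holds at every intermediate stage, every set of $\aleph_1$ reals is contained in an intermediate model, and $\fr c\leq\aleph_2$ at the end. Dominating reals and Cohen reals are added cofinally often, so $\add(\mcal M)=\min\{\fr b,\cov(\mcal M)\}=\aleph_2$.

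For the first extension, use the cofinite filter at every stage. By Lemmas~\ref{lmm:limit}, \ref{lmm:step} and~\ref{lmm:cofinite}, the sequence $\vec X$ remains $B$-passing. Hence $\ssn=\aleph_1$, and then $\chi=\cov^*(\ED)=\aleph_1$ by Theorem~\ref{thm:lower}.

For the second extension, we maintain inductively that $\vec X$ is both $B^+$-passing and $B^-$-passing, and that $\vec H$ is $D$-passing. At each stage we use $\mcal F(\vec{\mcal U})$, where $\vec{\mcal U}$ is given by Lemma~\ref{lmm:signs} in the current model. Lemmas~\ref{lmm:step} and~\ref{lmm:dirac} take care of the successor steps, and Lemma~\ref{lmm:limit} of the limits. By Lemma~\ref{lmm:passing}, we have $\chi=\cov^*(\ED)=\aleph_1$ in the final model. By Lemma~\ref{lmm:destroy}, no family of size $\aleph_1$ is a Schur family, so $\ssn=\aleph_2$ by Theorem~\ref{thm:main}.

In both models, $\fr s\leq\chi$ and $\cov(\mcal N)\leq\cov^*(\ED)$ give the remaining values.
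\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

Figure~\ref{fig:diagram} shows the position of the subseries number, with arrows pointing from smaller to larger cardinals.

\begin{figure}[ht]\centering
\begin{tikzpicture}[xscale=1.5,yscale=1.1]
\node (cN) at (0,1) {$\cov(\mcal N)$};
\node (s) at (0,-1) {$\fr s$};
\node (ed) at (1.8,1) {$\cov^*(\ED)$};
\node (chi) at (1.8,-1) {$\chi$};
\node (ss) at (3.8,0) {$\ssn_{i,o}=\ssn_o=\sch$};
\node (i) at (6.2,1) {$\ssn_i$};
\node (nM) at (6.2,-1) {$\non(\mcal M)=\fr{rr}$};
\node (b) at (3.8,-1.8) {$\fr b$};
\draw[->] (cN) -- (ed);
\draw[->] (s) -- (chi);
\draw[->] (ed) -- (ss);
\draw[->] (chi) -- (ss);
\draw[->] (ss) -- (i);
\draw[->] (ss) -- (nM);
\draw[->] (b) -- (nM);
\end{tikzpicture}
\caption{The subseries number and its neighbours}
\label{fig:diagram}
\end{figure}

The constellation in Theorem~\ref{thm:models} fixes all ten cardinals of Cicho\'n's diagram, and also $\fr r$. Hence no formula built by taking maxima and minima of these cardinals, $\fr s$, $\chi$ and $\cov^*(\ED)$ is provably equal to $\ssn$. The first model also sharpens the consistency of $\ssn_o<\fr b$ from \cite{BBH} to that of $\ssn_o<\add(\mcal M)$.

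Our proof of Theorem~\ref{thm:main} is not a Tukey connection. It distinguishes two cases, and Theorem~\ref{thm:amplify} gives no bound on the number of sets that have to be combined. So it does not settle the corresponding problem for the dual cardinals $\ssn_{i,o}^\bot$ and $\ssn_o^\bot$. These are the least sizes of a set of conditionally convergent series such that no single index set makes all of them diverge, respectively diverge by oscillation. They are equal when $\ssn_{i,o}^\bot\leq\fr d$, by \cite[\S~7]{vdV}.

\begin{qst}[van der Vlugt]
Is $\ssn_{i,o}^\bot=\ssn_o^\bot$ provable in $\mathsf{ZFC}$?
\end{qst}

In Theorem~\ref{thm:amplify} the set $X$ depends on $\epsilon$. In the first model of Theorem~\ref{thm:models}, and whenever $\ssn=\non(\mcal M)$, there is a family of size $\ssn$ for which this dependence can be avoided.

\begin{qst}
Is there always a family of size $\ssn$ such that every test is passed by one of its members?
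\end{qst}

Finally, our proof of Corollary~\ref{crl:guess} makes use of measures with very unequal weights.

\begin{qst}
Does Corollary~\ref{crl:guess} remain true if each $\mu_k$ has to be the uniform measure on a finite set?
\end{qst}

\end{document}
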